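\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\renewcommand{\phi}{\varphi}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\bar{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
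\newcommand{\ind}{\operatorname{ind}}

\title{The number of steps in a strong Morita equivalence\\ of Cuntz--Krieger triplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto proved that two irreducible non-permutation matrices are strong shift equivalent if and only if their Cuntz--Krieger triplets are joined by a finite chain of strong Morita equivalences in $1$-step. We determine the length of the shortest such chain, for all matrices without zero rows or columns, in terms of order units of dimension groups. For irreducible matrices of period $p$ we show that $2p$ steps always suffice and that this bound is optimal. In particular two steps suffice for primitive matrices. We give a formula for the optimal number of steps for each irreducible matrix, and we characterize the reducible matrices for which it is finite. We also prove that every irreducible non-permutation matrix has full units. This removes the K-theoretic condition from Matsumoto's description of topological conjugacy by cocycle conjugacy of gauge actions.
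\end{abstract}

\section{Introduction and Preliminaries}

Let $A$ be an $N\times N$ matrix of nonnegative integers. Unless otherwise stated, such matrices are assumed to be \emph{essential}, that is, to have no zero row and no zero column. The graph of $A$ has $A(i,j)$ edges from the vertex $i$ to the vertex $j$. We write $s(\mu)$ and $t(\mu)$ for the initial and terminal vertices of a path $\mu$. The Cuntz--Krieger algebra $\OO_A$ \cite{CK} is the universal $C^*$-algebra generated by mutually orthogonal projections $E_1,\dots,E_N$ and partial isometries $S_e$, indexed by the edges, such that
\begin{equation}\label{eq:CK}
S_e^*S_e=E_{t(e)},\qquad E_i=\sum_{s(e)=i}S_eS_e^*.
\end{equation}
Its gauge action is given by $\rho^A_t(S_e)=\exp(2\pi\sqrt{-1}\,t)S_e$ for $t\in\R/\Z$. The infinite paths $(x_i)_{i\ge1}$ form the one-sided topological Markov shift $(X_A,\sigma_A)$, and the paths $(x_i)_{i\in\Z}$ form the two-sided one $(\X_A,\bar\sigma_A)$. The projections $S_\mu S_\mu^*$ generate a subalgebra $\DD_A\cong C(X_A)$. The triplet $\TT_A=(\OO_A,\DD_A,\rho^A)$ is the \emph{Cuntz--Krieger triplet} of $A$. We write $\TT_A\cong\TT_B$ if some isomorphism $\OO_A\to\OO_B$ carries $\DD_A$ onto $\DD_B$ and intertwines the gauge actions.

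An \emph{elementary equivalence} is a pair of factorizations $A=CD$, $B=DC$ over the nonnegative integers. A chain of $n$ elementary equivalences is a \emph{strong shift equivalence of lag $n$}. By Williams' theorem \cite{Wi}, such a chain from $A$ to $B$ exists exactly when $\X_A$ and $\X_B$ are topologically conjugate. K.~Matsumoto found the following $C^*$-algebraic counterpart.

\begin{definition}[{\cite[Definition 2.1]{Ma17}}]\label{def:SME}
The triplets $\TT_A$ and $\TT_B$ are \emph{strong Morita equivalent in $1$-step} if there are a matrix $Z$, projections $P_A,P_B\in\DD_Z$ with sum $1$, and isomorphisms
\[
P_A\OO_ZP_A\cong\OO_A,\qquad P_B\OO_ZP_B\cong\OO_B
\]
which carry $\DD_ZP_A$, $\DD_ZP_B$ onto $\DD_A$, $\DD_B$, and carry the restrictions of $\rho^Z_t$ to $\rho^A_{2t}$, $\rho^B_{2t}$. A chain of $n$ such relations is a \emph{strong Morita equivalence in $n$-step}. For $n=0$ this means $\TT_A\cong\TT_B$.
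\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{Ma17}}]\label{thm:Ma}
Irreducible non-permutation matrices $A$ and $B$ are strong shift equivalent if and only if $\TT_A$ and $\TT_B$ are strong Morita equivalent in $n$-step for some $n$.
\end{theorem}

Several other descriptions of strong shift equivalence are now known. Matsumoto \cite{MaBim} described elementary equivalence by imprimitivity bimodules with distinguished bases. For all essential matrices, Carlsen and Rout \cite{CR} characterized strong shift equivalence by isomorphism of the stabilized triplets, and Bilich and Dor-On \cite{BD} characterized it by graded Morita equivalence of Leavitt path algebras. Isomorphism of the triplets themselves amounts to one-sided eventual conjugacy \cite{MaMZ,CR}, which Brix \cite{Br} expressed by matrix relations.

These results give no bound on the number $n$ in Theorem \ref{thm:Ma}. The proof of that theorem spends one step on each elementary equivalence, and the lag is unbounded already among the matrices presenting the full $2$-shift. The purpose of this paper is to determine $n$.

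We use Krieger's dimension group $\Delta_A$ \cite{Kr}, the inductive limit of $\Z^N$ under right multiplication by $A$. Its elements are written $[a,k]$, with $a\in\Z^N$ a row vector and $k\in\Z$, subject to $[a,k]=[aA,k+1]$. The positive elements are those represented by nonnegative vectors. We put
\[
\delta_A[a,k]=[aA,k],\qquad u_A=[\one,0],\qquad\text{where }\one=(1,\dots,1).
\]
A topological conjugacy $\phi:\X_B\to\X_A$ induces an order isomorphism $\phi_*:\Delta_B\to\Delta_A$. The first part of the paper refines Theorem \ref{thm:Ma} to a statement about each fixed $n$, with no irreducibility assumption.

\begin{theorem}[Theorem \ref{thm:steps}]\label{thm:A}
Let $A,B$ be essential matrices and $n\ge0$. Then $\TT_A$ and $\TT_B$ are strong Morita equivalent in $n$-step if and only if there is a topological conjugacy $\phi:\X_B\to\X_A$ such that
\[
u_A\le\phi_*(u_B)\le\delta_A^n(u_A).
\]
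\end{theorem}

In the second part we deduce a bound that depends only on the period.

\begin{theorem}[Corollary \ref{cor:2p} and Example \ref{ex:sharp}]\label{thm:B}
Let $A,B$ be irreducible non-permutation matrices, and let $p$ be the period of $A$. Then $A$ and $B$ are strong shift equivalent if and only if $\TT_A$ and $\TT_B$ are strong Morita equivalent in $2p$-step. For no $p$ can $2p$ be replaced by $2p-1$.
\end{theorem}

In fact we find the best constant for each matrix. Let $\ell(A)\le\infty$ be the least $n$ such that $\TT_A$ is strong Morita equivalent in $n$-step to $\TT_B$ for every $B$ strong shift equivalent to $A$. Suppose that $A$ is irreducible of period $p$, with Perron eigenvalue $\lambda>1$ and positive right eigenvector $\xi$. Let $V_i$, $i\in\Z/p\Z$, be the cyclic classes of vertices, numbered so that edges go from $V_i$ to $V_{i+1}$. Let $Q$ be the primitive block of $A^p$ on $V_0$.

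Up to a scalar, $\Delta_Q$ has a unique nonzero positive homomorphism to $\R$, and each automorphism of the shift $\X_Q$ multiplies it by a positive number. These numbers form a group $\Gamma_A$ containing $\lambda^p$. Put
\begin{gather*}
r_A=[\Gamma_A:\lambda^{p\Z}]\in\{1,2,\dots,\infty\},\qquad
\nu_A(\omega)=\#\Bigl\{k\in\Z \Bigm| \lambda^k\sum_{i\in V_{-k}}\xi_i=\omega\Bigr\},\\
m_A=\max_{\omega>0}\nu_A(\omega),\qquad
m'_A=\max_{\omega>0}\,\min_{\gamma\in\Gamma_A}\nu_A(\gamma\omega).
\end{gather*}

\begin{theorem}[Theorem \ref{thm:ell}]\label{thm:C}
Let $A$ be an irreducible non-permutation matrix. If the polynomial $\det(I-zQ)$ is irreducible over $\Q$, then $\ell(A)=p$. Otherwise
\[
\ell(A)=\max\{\,p+m'_A,\ m_A+\lfloor p/r_A\rfloor\,\}.
\]
In particular, a primitive $A$ has $\ell(A)=2$ if $\det(I-zA)$ is reducible and $r_A=1$, and has $\ell(A)=1$ in all other cases.
\end{theorem}

We evaluate the index $r_A$ only in examples, which show that all its values occur. For reducible matrices $\ell(A)$ can be infinite, and Theorem \ref{thm:red} says exactly when this happens.

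The last part concerns the subset $K_0^{\mathrm{SSE}}(\OO_A)$ of $K_0(\OO_A)$ introduced in \cite{Ma17}. In \cite[Theorem 1.4]{Ma17}, topological conjugacy is characterized by a diagonal-preserving cocycle conjugacy of the stabilized gauge actions which also preserves this subset. The extra condition is void when the subset is all of $K_0(\OO_A)$, in which case $A$ is said to have \emph{full units}. It was left open there whether this is always so.

\begin{theorem}[Theorem \ref{thm:full}]
Every irreducible non-permutation matrix has full units.
\end{theorem}

Two of our tools have close precedents. The first is the case $n=0$ of Theorem \ref{thm:A}. Ara and Pardo \cite{AP} showed that a strong shift equivalence preserving the order unit gives a graded isomorphism of Leavitt path algebras, and the invariance of the order unit under eventual conjugacy appears in Brix and Ruiz \cite{BR}. The second is the idea of moving the order unit by changing the graph. Eilers and Ruiz \cite{ER} do this by attaching a source, and Bilich and Dor-On \cite{BD} use successive in-splittings to realize an order unit by a primitive matrix. Here we determine exactly which order units can be reached with a given number of splittings.

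Throughout the paper, $\eps_i$ is the $i$th standard row vector, and $\Aut(\X_A)$ is the group of conjugacies of $\X_A$ onto itself. We abbreviate $u_A,\delta_A$ to $u,\delta$ when $A$ is understood. Since $A$ has no zero column, we always have $u\le\delta u$.

\section{Isomorphism of Cuntz--Krieger triplets and order units}

We first recall how $\phi_*$ is defined (\cite{Kr}, \cite[Section 6]{BLR}, \cite[Section 7.5]{LM}). An \emph{$m$-ray} is a set of the form
\[
R(x,m)=\{y\in\X_A\mid y_i=x_i\text{ for all }i\le m\}.
\]
Its class in $\Delta_A$ is $[\eps_{t(x_m)},m]$. A \emph{beam} $W$ is a finite disjoint union of rays, and its class $[W]$ is the sum of their classes. Two beams have the same class if and only if, for all large $m$, they contain equally many $m$-rays ending at each vertex. A conjugacy $\phi$ maps beams to beams, and $\phi_*[W]=[\phi(W)]$ defines an order isomorphism intertwining the automorphisms $\delta$. The shift $\bar\sigma_A$ induces $\delta_A$.

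Let $A=CD$ and $B=DC$. Identify the edges of $A$ with the paths $cd$, and those of $B$ with the paths $dc$, in the bipartite graph of
\begin{equation}\label{eq:Z}
Z=\begin{bmatrix}0&C\\ D&0\end{bmatrix}.
\end{equation}
Then $\phi_{C,D}((d_ic_i)_i)=(c_id_{i+1})_i$ is a conjugacy $\X_B\to\X_A$. It maps an $m$-ray ending at $j$ onto a union of $m$-rays, one for each edge $d$ leaving $j$. Hence
\begin{equation}\label{eq:elem}
(\phi_{C,D})_*[b,m]=[bD,m].
\end{equation}
The matrices $A$ and $B$ are both essential if and only if $C$ and $D$ have no zero rows or columns. Thus $\one\le\one D\le\one CD$, which gives
\begin{equation}\label{eq:ineq}
u_A\le(\phi_{C,D})_*(u_B)\le\delta_A(u_A).
\end{equation}
By Williams' decomposition theorem (\cite{Wi}, \cite[Sections 7.1, 7.2]{LM}), every conjugacy is a composition of maps $\phi_{C,D}$ and a power of the shift.

The higher block matrix $A^{[k]}$ has the paths of length $k$ as vertices and the paths of length $k+1$ as edges. Each edge runs from its prefix to its suffix. We have $A^{[0]}=A$ and $(A^{[k]})^{[l]}=A^{[k+l]}$. Let $\phi_{[k]}:\X_{A^{[k]}}\to\X_A$ be the inverse of $x\mapsto(x_{[i,i+k]})_i$. It maps $m$-rays onto $(m+k)$-rays, so that
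\begin{equation}\label{eq:block}
(\phi_{[k]})_*[\eps_\mu,m]=[\eps_{t(\mu)},m+k],\qquad
(\phi_{[k]})_*(u_{A^{[k]}})=[\one A^k,k]=u_A.
\end{equation}

\begin{lemma}\label{lem:block}
If $A$ and $B$ are elementary equivalent, so are $A^{[k]}$ and $B^{[k]}$.
\end{lemma}
\begin{proof}
For $Z$ as in \eqref{eq:Z}, the graph of $Z^{[2k]}$ is bipartite. Its two classes of vertices consist of the paths of length $k$ for $A$ and for $B$. Its paths of length two are the paths of length $k+1$ for $A$ and for $B$. So its two off-diagonal blocks have products $A^{[k]}$ and $B^{[k]}$.
\end{proof}

A homeomorphism $h:X_A\to X_B$ is an \emph{eventual conjugacy} if for some $L\ge0$
\begin{equation}\label{eq:ev}
\sigma_B^L\circ h\circ\sigma_A=\sigma_B^{L+1}\circ h,\qquad
\sigma_A^L\circ h^{-1}\circ\sigma_B=\sigma_A^{L+1}\circ h^{-1}.
\end{equation}
By \cite[Theorem 4.1]{CR}, which extends \cite{MaMZ}, such an $h$ exists if and only if $\TT_A\cong\TT_B$.

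\begin{proposition}\label{prop:iso}
We have $\TT_A\cong\TT_B$ if and only if some conjugacy $\phi:\X_A\to\X_B$ satisfies $\phi_*(u_A)=u_B$.
\end{proposition}
\begin{proof}
Write $\pi(x)=(x_i)_{i\ge1}$ for a two-sided path $x$. Choose one $0$-ray ending at each vertex of $A$, and let $W_A$ be their union. Then $[W_A]=u_A$, and $\pi:W_A\to X_A$ is a homeomorphism. Define $W_B$ in the same way. If a clopen set $U\subset X_B$ is the disjoint union of the cylinders of some words $\mu$, put $[U]=\sum_\mu[\eps_{t(\mu)},|\mu|]$. This is well defined and additive, and $[X_B]=u_B$.

Suppose that $h$ satisfies \eqref{eq:ev}. The function $g(x)=h(x)_{L+1}$ is locally constant, and $h(x)_i=g(x_{[i-L,\infty)})$ for $i>L$. Using the same formula for all $i\in\Z$, we get a sliding block code $\phi:\X_A\to\X_B$ with
\[
\phi(x)_i=h(\pi(x))_i\qquad\text{for }i>L.
\]
Let $\psi$ be obtained similarly from $h^{-1}$. The maps $\psi\phi$ and $\phi\psi$ fix all coordinates $i>2L$ and commute with the shifts, so they are the identity maps. Thus $\phi$ is a conjugacy.

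Divide $W_A$ into rays $R$ so small that $\phi(x)_{(-\infty,L]}$ and $h(\pi(x))_{[1,L]}$ do not depend on $x\in R$. Each of the sets $\phi(R)$ and $h(\pi(R))$ then consists of a fixed path up to coordinate $L$, followed by an arbitrary element of the clopen set $U=\sigma_B^L(h(\pi(R)))$. Both therefore have class $\delta_B^{-L}[U]$. Summing over $R$ gives $\phi_*(u_A)=[h(X_A)]=u_B$.

Conversely, suppose $\phi_*(u_A)=u_B$. For some $m\ge0$, the beams $\phi(W_A)$ and $W_B$ contain equally many $m$-rays ending at each vertex. Matching these rays gives a homeomorphism $\eta:\phi(W_A)\to W_B$ which changes no coordinate $i>m$. Put
\[
h=\pi\circ\eta\circ\phi\circ(\pi|_{W_A})^{-1},\qquad\text{so that}\qquad
h^{-1}=\pi\circ\phi^{-1}\circ\eta^{-1}\circ(\pi|_{W_B})^{-1}.
\]
Let $\phi$ and $\phi^{-1}$ be given by block maps with window $[-K,K]$. For $i>m+K$, the symbol $h(x)_i$ is the value of the block map of $\phi$ on $x_{[i-K,i+K]}$. The same holds for $h^{-1}$ and $\phi^{-1}$. Hence \eqref{eq:ev} holds with $L=m+K$.
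\end{proof}

\section{Strong Morita equivalence in $n$-step}

The next lemma is contained, for irreducible matrices, in \cite{Ma04} and \cite[Section 2]{Ma17}. We include a short proof for essential matrices.

\begin{lemma}\label{lem:one}
The triplets $\TT_A$ and $\TT_B$ are strong Morita equivalent in $1$-step if and only if $\TT_A\cong\TT_{CD}$ and $\TT_B\cong\TT_{DC}$ for some nonnegative integer matrices $C,D$ without zero rows or columns.
\end{lemma}
\begin{proof}
Let $Z$ be as in \eqref{eq:Z}, and let $P$ be the sum of the vertex projections of the first block. These projections and the products $S_cS_d$ satisfy \eqref{eq:CK} for $CD$. By the gauge-invariant uniqueness theorem \cite[Theorem 2.2]{Ra}, they generate a copy of $\OO_{CD}$, on which $\rho^Z_t$ acts as $\rho^{CD}_{2t}$. The corner $P\OO_ZP$ is the closed span of the elements $S_\mu S_{\mu'}^*$, where $\mu,\mu'$ start in the first block and $t(\mu)=t(\mu')$. Their lengths have the same parity, and by \eqref{eq:CK} even lengths suffice. Hence $P\OO_ZP=\OO_{CD}$, and likewise $\DD_ZP=\DD_{CD}$. The corner of $1-P$ gives $\TT_{DC}$ in the same way. This proves the if part.

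Conversely, take $Z,P_A,P_B$ as in Definition \ref{def:SME}. The automorphism $\rho^Z_{1/2}$ is trivial on both corners and sends $S_e$ to $-S_e$. So $P_AS_eP_A=P_BS_eP_B=0$, and hence $P_AS_e=S_eP_B$. Viewing $P_A$ as a locally constant function on $X_Z$, we obtain
\begin{equation}\label{eq:flip}
P_A(ex)=1-P_A(x)\qquad\text{whenever }ex\in X_Z.
\end{equation}
Let $x,y\in X_Z$ start at the same vertex. Since $Z$ is essential, paths $\mu$ of arbitrarily large even length end at this vertex. For such a path, $P_A(x)=P_A(\mu x)=P_A(\mu y)=P_A(y)$. Thus $P_A$ is a sum of vertex projections. By \eqref{eq:flip}, $Z$ has the form \eqref{eq:Z} with $P=P_A$, and the first paragraph applies.
\end{proof}

Taking $C=A$ and $D=I$, we see that equivalence in $n$-step implies equivalence in $(n+1)$-step. If $A$ is irreducible and not a permutation, then Proposition \ref{prop:iso} shows that the same is true of $CD$, and hence of $DC$ and $Z$. So for such $A$ it makes no difference that we allow all essential matrices in a chain.

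We now prove a converse to \eqref{eq:ineq}.

\begin{lemma}\label{lem:split}
Let $k\ge0$ and let $a\in\Z^N$ satisfy $\one A^k\le a\le\one A^{k+1}$. Then $A^{[k]}=CD$ for some nonnegative integer matrices $C,D$ without zero rows or columns such that
\begin{equation}\label{eq:split}
\sum_{t(\mu)=j}(\one D)_\mu=a_j,\qquad j=1,\dots,N.
\end{equation}
For $B=DC$, the conjugacy $\phi=\phi_{[k]}\circ\phi_{C,D}:\X_B\to\X_A$ satisfies $\phi_*(u_B)=[a,k]$.
\end{lemma}
\begin{proof}
Let $\deg\mu\ge1$ be the number of edges of $A^{[k]}$ entering the vertex $\mu$. There are $(\one A^k)_j$ vertices $\mu$ with $t(\mu)=j$, and their degrees add up to $(\one A^{k+1})_j$. So we can choose integers $b_\mu$ with
\[
1\le b_\mu\le\deg\mu,\qquad\sum_{t(\mu)=j}b_\mu=a_j.
\]
Partition the edges entering $\mu$ into $b_\mu$ nonempty sets, and form the corresponding in-splitting. That is, let $C(\mu',(\mu,l))$ be the number of edges in the $l$th set which start at $\mu'$. Let $D((\mu,l),\mu')$ be $1$ if $\mu'=\mu$ and $0$ otherwise. Then $CD=A^{[k]}$ and $(\one D)_\mu=b_\mu$, and neither matrix has a zero row or column. The last assertion follows from \eqref{eq:elem} and \eqref{eq:block}.
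\end{proof}

Every $v\in\Delta_A$ with $u\le v\le\delta u$ is of the form $[a,k]$ with $\one A^k\le a\le\one A^{k+1}$, once $k$ is large. So the lemma realizes all such $v$.

\begin{proposition}\label{prop:real}
Let $n\ge0$, and let $v\in\Delta_A$ satisfy $v\le\delta v$ and $u\le v\le\delta^nu$. Then there are a matrix $B$, joined to some $A^{[k]}$ by a strong shift equivalence of lag $n$, and a conjugacy $\phi:\X_B\to\X_A$ with $\phi_*(u_B)=v$.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$ take $B=A$. Let $n\ge1$. Each of the elements $u$ and $\delta^{1-n}v$ is dominated by each of $\delta u$ and $v$. As an inductive limit of the lattice-ordered groups $\Z^N$, the group $\Delta_A$ has the Riesz interpolation property. Hence there is $v'$ lying between these two pairs, which means that
\[
u\le v'\le\delta u,\qquad v'\le v\le\delta^{n-1}v'.
\]
Lemma \ref{lem:split} gives a matrix $A_1$, elementary equivalent to some $A^{[k]}$, and a conjugacy $\psi:\X_{A_1}\to\X_A$ with $\psi_*(u_{A_1})=v'$. Apply the induction hypothesis to $A_1$ and $\psi_*^{-1}(v)$. We get a matrix $B$, joined to some $A_1^{[l]}$ with lag $n-1$, and a conjugacy $\psi':\X_B\to\X_{A_1}$ with $(\psi\psi')_*(u_B)=v$. By Lemma \ref{lem:block}, $A_1^{[l]}$ is elementary equivalent to $A^{[k+l]}$.
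\end{proof}

\begin{theorem}\label{thm:steps}
For essential matrices $A,B$ and $n\ge0$, the following are equivalent.
\begin{enumerate}
\item $\TT_A$ and $\TT_B$ are strong Morita equivalent in $n$-step.
\item There is a conjugacy $\phi:\X_B\to\X_A$ with $u_A\le\phi_*(u_B)\le\delta_A^n(u_A)$.
\item Some $A^{[k]}$ is joined by a strong shift equivalence of lag $n$ to a matrix $B'$ with $\TT_{B'}\cong\TT_B$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): For $n=0$ this is Proposition \ref{prop:iso}. Otherwise let $A=A_0,\dots,A_n=B$ be the matrices of the chain. By Lemma \ref{lem:one}, Proposition \ref{prop:iso} and \eqref{eq:ineq}, there are conjugacies $\phi_i:\X_{A_i}\to\X_{A_{i-1}}$ with
\[
u_{A_{i-1}}\le(\phi_i)_*(u_{A_i})\le\delta_{A_{i-1}}(u_{A_{i-1}}).
\]
Their composition satisfies (ii).

(ii) $\Rightarrow$ (iii): The element $v=\phi_*(u_B)$ satisfies $v\le\delta v$, because $u_B\le\delta_B(u_B)$. Proposition \ref{prop:real} gives a matrix $B'$ at lag $n$ from some $A^{[k]}$, and a conjugacy $\phi':\X_{B'}\to\X_A$ with $\phi'_*(u_{B'})=v$. Now apply Proposition \ref{prop:iso} to $\phi^{-1}\phi'$.

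(iii) $\Rightarrow$ (i): We have $\TT_{A^{[k]}}\cong\TT_A$ by \eqref{eq:block} and Proposition \ref{prop:iso}. Each elementary equivalence gives one step by Lemma \ref{lem:one}.
\end{proof}

Let $\UU_A$ be the set of the elements $\phi_*(u_B)$, for all matrices $B$ and all conjugacies $\phi:\X_B\to\X_A$. It is invariant under $\Aut(\X_A)$. For $v\in\UU_A$, define its \emph{width} by
\[
w(v)=\min\{n\ge0\mid\delta^mu\le v\le\delta^{m+n}u\text{ for some }m\in\Z\}.
\]

\begin{corollary}\label{cor:U}
We have
\begin{gather}
\UU_A=\{v\in\Delta_A\mid v\le\delta v,\ \ \delta^{-n}u\le v\le\delta^nu\text{ for some }n\ge0\},\label{eq:U}\\
\ell(A)=\sup_{v\in\UU_A}\ \min_{\phi\in\Aut(\X_A)}w(\phi_*v).\label{eq:ell}
\end{gather}
\end{corollary}
\begin{proof}
The inclusion $\subset$ in \eqref{eq:U} follows from \eqref{eq:ineq} and the decomposition theorem. For the other inclusion, apply Proposition \ref{prop:real} to $\delta^nv$ and compose with $\bar\sigma_A^{-n}$.

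Now let $v=\psi_*(u_B)$. The conjugacies $\X_B\to\X_A$ are the maps $\phi\psi$ with $\phi\in\Aut(\X_A)$, and this group contains $\bar\sigma_A$. By Theorem \ref{thm:steps}, the least number of steps between $\TT_A$ and $\TT_B$ is therefore $\min_\phi w(\phi_*v)$.
\end{proof}

\section{The number of steps for irreducible matrices}\label{sec:irr}

In this section $A$ is an irreducible non-permutation matrix. We use the notation introduced before Theorem \ref{thm:C}, and put $\Lambda=\lambda^p$. The formula $\tau[a,k]=\lambda^{-k}a\xi$ defines a positive homomorphism $\tau:\Delta_A\to\R$ with $\tau\delta=\lambda\tau$.

For $i\in\Z/p\Z$, let $\Delta_i$ consist of the elements $[a,k]$ with $a$ supported in $V_{i+k}$. Then $\Delta_A=\bigoplus_i\Delta_i$ as an ordered group, $\delta\Delta_i=\Delta_{i+1}$, and $(\Delta_0,\delta^p)=(\Delta_Q,\delta_Q)$. Since $Q$ is primitive, the Perron--Frobenius theorem gives, for $g,g'\in\Delta_i$,
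\begin{equation}\label{eq:order}
g\le g'\quad\Longleftrightarrow\quad g=g'\ \text{ or }\ \tau(g)<\tau(g').
\end{equation}

The sets $Y_i=\{x\in\X_A\mid t(x_0)\in V_i\}$ are the mixing components of $\bar\sigma_A^p$. The beams in $Y_i$ generate $\Delta_i$, and $(Y_0,\bar\sigma_A^p)$ is the shift $\X_Q$. Let $\Aut_0$ be the group of automorphisms of $\X_A$ preserving each $Y_i$. Restriction to $Y_0$ identifies it with $\Aut(\X_Q)$. Thus each $\psi\in\Aut_0$ satisfies $\tau\psi_*=\ind(\psi)\tau$ for a number $\ind(\psi)>0$, and $\Gamma_A=\ind(\Aut_0)$. Every automorphism of $\X_A$ is the product of a power of $\bar\sigma_A$ and an element of $\Aut_0$. As $w(\delta v)=w(v)$, the minimum in \eqref{eq:ell} may be taken over $\Aut_0$.

For $v\in\Delta_A$ and $k\in\Z$, let $v(k)$ be the component of $\delta^kv$ in $\Delta_0$. This identifies $\Delta_A$ with the group of sequences in $\Delta_0$ satisfying
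\begin{equation}\label{eq:per}
v(k+p)=\delta^pv(k),
\end{equation}
ordered termwise. We have $(\delta v)(k)=v(k+1)$, and $\Aut_0$ acts termwise. By \eqref{eq:U} and \eqref{eq:order}, $\UU_A$ corresponds to the set of all nondecreasing sequences of nonzero positive elements satisfying \eqref{eq:per}.

For $v\in\UU_A$ and $\omega>0$, put
\[
\nu_v(\omega)=\#\{k\in\Z\mid\tau(v(k))=\omega\}.
\]
By \eqref{eq:per}, $\nu_v$ is a function on the circle $\R_{>0}/\Lambda^{\Z}$, and its values on this circle add up to $p$. We have $\nu_u=\nu_A$ and
\begin{equation}\label{eq:rot}
\nu_{\psi_*v}(\ind(\psi)\,\omega)=\nu_v(\omega),\qquad\psi\in\Aut_0.
\end{equation}

\begin{lemma}\label{lem:width}
Let $v\in\UU_A$.
\begin{enumerate}
\item If $w(v)>p$, then $\tau$ is not injective on $\Delta_0$, and $w(v)\le\nu_u(\omega)+\nu_v(\omega)$ for some $\omega$.
\item If $v(k)\ne u(j)$ for all $j,k$, then $w(v)\ge\nu_u(\omega)+\nu_v(\omega)$ for every $\omega$.
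\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
\alpha(k)=\max\{j\mid u(j)\le v(k)\},\qquad\beta(l)=\min\{j\mid v(l)\le u(j)\}.
\]
The inequality $\delta^mu\le v$ means that $m\le\alpha(k)-k$ for all $k$. The inequality $v\le\delta^{m'}u$ means that $m'\ge\beta(l)-l$ for all $l$. When both hold, applying $\tau$ shows $m\le m'$. Hence
\begin{equation}\label{eq:w}
w(v)=\max_{k,l}\,\{\beta(l)-\alpha(k)+k-l\}.
\end{equation}

(i) The functions $\alpha(k)-k$ and $\beta(l)-l$ have period $p$. So the maximum is attained at a pair with $k-p<l\le k$. Put $j=\alpha(k)+1$. As $u(j)\not\le v(k)$, we have $u(j)\ne v(k)$ and
\[
\tau(u(j))\ge\tau(v(k))\ge\tau(v(l)).
\]
If one of these inequalities were strict, then $\beta(l)\le j$, and \eqref{eq:w} would give $w(v)\le p$. So the three numbers have a common value $\omega$. In particular $\tau$ is not injective on $\Delta_0$.

All of $v(l),\dots,v(k)$ have value $\omega$ under $\tau$, so $k-l\le\nu_v(\omega)-1$. Also $\tau(u(j+\nu_u(\omega)))>\omega$, so $\beta(l)\le\alpha(k)+1+\nu_u(\omega)$. Adding these estimates gives the assertion.

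(ii) Let $j$ and $l$ be the least indices with $\tau(u(j))\ge\omega$ and $\tau(v(l))\ge\omega$. Put $k=l+\nu_v(\omega)-1$. By the hypothesis and \eqref{eq:order}, any inequality between a term of $u$ and a term of $v$ becomes strict under $\tau$. Since $\tau(v(k))\le\omega$, we get $\alpha(k)\le j-1$. Since $\tau(v(l))\ge\omega$, we get $\beta(l)\ge j+\nu_u(\omega)$. Now use \eqref{eq:w}.
\end{proof}

Call $g\in\Delta_0$ \emph{separated} if $\psi_*(g)\ne u(j)$ for all $\psi\in\Aut_0$ and $j\in\Z$. This property is preserved by $\Aut_0$, and in particular by $\delta^{\pm p}$.

\begin{lemma}\label{lem:sep}
\begin{enumerate}
\item There is a nonzero positive separated element.
\item If $\det(I-zQ)$ is irreducible over $\Q$, then $\tau$ is injective on $\Delta_0$.
\item If it is reducible, then every number in $\tau(\Delta_0)$ equals $\tau(g)$ for some separated $g$.
\end{enumerate}
\end{lemma}
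\begin{proof}
Let $\chi$ be the characteristic polynomial of $Q$ with its factors $z$ removed. It is the reciprocal polynomial of $\det(I-zQ)$, and it is the characteristic polynomial of $\delta^p$ on $\Delta_0\otimes\Q$. The matrix $Q$ acts on the lattice $\Z^{V_0}Q^N$ with determinant $\pm\chi(0)\neq0$, so $\Delta_0$ embeds in $\Z[1/\chi(0)]^{\deg\chi}$. Consequently a nonzero element of $\Delta_0$ lies in $q\Delta_0$ for only finitely many primes $q$.

(i) By \eqref{eq:per}, there is a prime $q$ such that no $u(j)$ lies in $q\Delta_0$. Then $q\,u(0)$ is separated.

(ii) If $\chi$ is irreducible, then $\Delta_0\otimes\Q$ has no nonzero proper $\delta^p$-invariant subspace. So the kernel of $\tau$ on it is zero.

(iii) Write $\chi=ff_1$, where $f\in\Z[z]$ is the minimal polynomial of $\Lambda$. Then $f_1$ is not constant. It is coprime to $f$, because $\Lambda$ is a simple root of $\chi$. Choose $f_2,f_3\in\Z[z]$ such that $ff_2+f_1f_3$ is a nonzero integer $c$.

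Put $F=f(\delta^p)$ on $\Delta_0$. This endomorphism commutes with $\Aut_0$, and
\[
\tau F=0,\qquad F^2f_2(\delta^p)=cF.
\]
Since $\delta^p$ has an eigenvalue which is not a root of $f$, there is $g_1\in\Delta_0$ with $F^2g_1\ne0$. By \eqref{eq:per}, we can choose a prime $q\nmid c$ such that no $Fu(j)$ lies in $q\Delta_0\setminus\{0\}$. Take $c'\in\Z$ with $cc'\equiv1\pmod q$. Given $g_0\in\Delta_0$, put
\[
g=g_0-c'Ff_2(\delta^p)g_0+bqFg_1,\qquad b\in\{0,1\}.
\]
Then $\tau(g)=\tau(g_0)$, and $Fg=(1-cc')Fg_0+bqF^2g_1$ lies in $q\Delta_0$. For at least one value of $b$ we have $Fg\ne0$. For this $b$, the element $F\psi_*(g)$ lies in $q\Delta_0\setminus\{0\}$ for every $\psi\in\Aut_0$. Hence $g$ is separated.
\end{proof}

\begin{theorem}\label{thm:ell}
Let $A$ be an irreducible non-permutation matrix of period $p$. If $\det(I-zQ)$ is irreducible over $\Q$, then $\ell(A)=p$. Otherwise
\[
\ell(A)=\max\{\,p+m'_A,\ m_A+\lfloor p/r_A\rfloor\,\},
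\]
where $p/\infty=0$.
\end{theorem}
\begin{proof}
Write $r=r_A$.

\emph{Upper bounds.}
Let $v\in\UU_A$, and suppose that $n=\min_{\psi\in\Aut_0}w(\psi_*v)$ exceeds $p$. By Lemma \ref{lem:width}(i) and Lemma \ref{lem:sep}(ii), this can happen only if $\det(I-zQ)$ is reducible. By Lemma \ref{lem:width}(i) and \eqref{eq:rot}, for each $\gamma\in\Gamma_A/\Lambda^\Z$ there is a point $\omega_\gamma$ of the circle $\R_{>0}/\Lambda^\Z$ with
\begin{equation}\label{eq:pair}
\nu_u(\gamma\omega_\gamma)+\nu_v(\omega_\gamma)\ge n.
\end{equation}
Both $\nu_u$ and $\nu_v$ have total mass $p$, and $2n>2p$. So any two of the pairs $(\gamma\omega_\gamma,\omega_\gamma)$ agree in one coordinate. If two distinct pairs agree in a given coordinate, then any third pair must agree with them in that coordinate too. Hence all the pairs have the same first coordinate, or all have the same second coordinate.

In the first case the $r$ points $\omega_\gamma$ are distinct, so $\nu_v(\omega_\gamma)\le\lfloor p/r\rfloor$ for some $\gamma$. Then \eqref{eq:pair} gives $n\le m_A+\lfloor p/r\rfloor$. In the second case $\omega_\gamma=\omega$ is independent of $\gamma$, and $n\le\min_\gamma\nu_u(\gamma\omega)+p\le m'_A+p$. By \eqref{eq:ell}, this proves both upper bounds.

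\emph{Lower bounds.}
Suppose that all terms of $v\in\UU_A$ are separated. Then Lemma \ref{lem:width}(ii) applies to every $\psi_*v$, so
\begin{equation}\label{eq:low}
\ell(A)\ge\min_{\gamma\in\Gamma_A}\,\max_{\omega>0}\,\{\nu_u(\gamma\omega)+\nu_v(\omega)\}.
\end{equation}
Let $g$ be a nonzero positive separated element. Define $v\in\UU_A$ by $v(0)=\dots=v(p-1)=g$ and \eqref{eq:per}. Then $\nu_v(\tau(g))=p$, and hence
\[
\ell(A)\ge p+\min_{\gamma\in\Gamma_A}\nu_u(\gamma\,\tau(g)).
\]
By Lemma \ref{lem:sep}(i), $\ell(A)\ge p$ for every $A$.

Assume from now on that $\det(I-zQ)$ is reducible. If $m'_A>0$, then a number $\omega$ attaining the maximum in the definition of $m'_A$ belongs to $\tau(\Delta_0)$. By Lemma \ref{lem:sep}(iii) we may take $\tau(g)=\omega$ above. Thus $\ell(A)\ge p+m'_A$.

It remains to prove $\ell(A)\ge m_A+\lfloor p/r\rfloor$. As $m_A\le p$, we may assume $r\le p$. Choose $\omega_0$ with $\nu_u(\omega_0)=m_A$. The set $\Gamma_A\omega_0$ is contained in $\tau(\Delta_0)$, and it meets $[1,\Lambda)$ in $r$ points $\omega_1<\dots<\omega_r$. Choose separated elements $g_i$ with $\tau(g_i)=\omega_i$. By \eqref{eq:order},
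\[
0\le g_1\le\dots\le g_r\le\delta^pg_1.
\]
Let $v(0),\dots,v(p-1)$ list $g_1,\dots,g_r$ in this order, each at least $\lfloor p/r\rfloor$ times, and extend by \eqref{eq:per}. Then $v\in\UU_A$, and $\nu_v(\gamma^{-1}\omega_0)\ge\lfloor p/r\rfloor$ for all $\gamma\in\Gamma_A$. Taking $\omega=\gamma^{-1}\omega_0$ in \eqref{eq:low} finishes the proof.
\end{proof}

Since $\nu_A$ has total mass $p$ on the circle, we have $m_A\le p$ and $m'_A\le\lfloor p/r_A\rfloor$. Therefore
\begin{equation}\label{eq:bounds}
p\le\ell(A)\le p+\lfloor p/r_A\rfloor\le2p.
\end{equation}
Together with Theorem \ref{thm:steps}, this gives the following.

\begin{corollary}\label{cor:2p}
Let $A,B$ be irreducible non-permutation matrices, and let $p$ be the period of $A$. The following are equivalent.
\begin{enumerate}
\item $A$ and $B$ are strong shift equivalent.
\item $\TT_A$ and $\TT_B$ are strong Morita equivalent in $2p$-step.
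\item Some $A^{[k]}$ is joined by a strong shift equivalence of lag $2p$ to a matrix whose one-sided shift is eventually conjugate to $X_B$.
\end{enumerate}
\end{corollary}

For a primitive matrix $Q$, let $Q^{(p)}$ be the $p\times p$ block matrix with identity blocks in the positions $(i,i+1)$ for $0\le i\le p-2$, with $Q$ in position $(p-1,0)$, and with zeros elsewhere. It is irreducible of period $p$. The numbers $\lambda^{-k}\sum_{i\in V_k}\xi_i$ for $0\le k<p$ are all equal, so $m_{Q^{(p)}}=p$.

\begin{corollary}\label{cor:diam}
Let $A$ be an irreducible non-permutation matrix. The largest number of steps needed to join the triplets of two matrices strong shift equivalent to $A$ is $p$ if $\det(I-zQ)$ is irreducible over $\Q$, and is $p+\lfloor p/r_A\rfloor$ otherwise.
\end{corollary}
\begin{proof}
The data $p$, $r_A$ and $\det(I-zQ)$ are conjugacy invariants. So the upper bounds follow from Theorem \ref{thm:ell} and \eqref{eq:bounds}. Both $\X_A$ and $\X_{Q^{(p)}}$ are conjugate to the tower of height $p$ over $\X_Q$. By Theorem \ref{thm:ell}, $\ell(Q^{(p)})$ is the stated number.
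\end{proof}

\begin{example}\label{ex:sharp}
Let $M=\left[\begin{smallmatrix}1&1\\2&0\end{smallmatrix}\right]$. Its eigenvalues are $2$ and $-1$, and its Perron vector is $(1,1)^t$.

\textbf{1.} Let $p,r\ge1$, $Q=M^r$ and $A=Q^{(p)}$. Then $\det(I-zQ)$ is reducible. We may normalize $\tau(\Delta_0)=\Z[1/2]$, so $\Gamma_A\subset2^\Z$. By \eqref{eq:elem}, the automorphism $\phi_{M^{r-1},M}$ of $\X_Q$ multiplies $\tau$ by $2$. Hence $r_A=r$ and
\[
\ell(A)=p+\lfloor p/r\rfloor.
\]
The case $r=1$ shows that $2p$ is optimal in Corollary \ref{cor:2p} for every $p$. For $Q=3M$ the group $\Gamma_A$ contains $2$ and $3$, so that $r_A=\infty$ and $\ell(A)=p$.

\textbf{2.} Here is an explicit primitive pair which needs two steps. Put
\[
C_1=\begin{bmatrix}1&0&1\\0&2&0\end{bmatrix},\quad
D_1=\begin{bmatrix}1&0\\1&0\\0&1\end{bmatrix},\quad
C_2=\begin{bmatrix}1&0&1&0\\1&0&0&1\\0&2&0&0\end{bmatrix},\quad
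D_2=\begin{bmatrix}1&0&0\\0&1&0\\0&0&1\\0&0&1\end{bmatrix}.
\]
Then $M=C_1D_1$ and $D_1C_1=C_2D_2$. Let $B=D_2C_2$ and $u=u_M$. Since $\one D_2D_1=(2,2)$, some conjugacy carries $u_B$ to $2u$.

If one step sufficed between $\TT_M$ and $\TT_B$, then some $\psi\in\Aut(\X_M)$ would satisfy $u\le2\psi_*(u)\le\delta u$. As $\ind(\psi)$ is a power of $2$, \eqref{eq:order} would force $2\psi_*(u)$ to equal $u$ or $\delta u$. But $u\notin2\Delta_M$, because both entries of $\one M^k$ are odd for every $k$. Thus strong Morita equivalence in $1$-step is not transitive.
\end{example}

\section{The number of steps for reducible matrices}

A permutation matrix has $\delta u=u$, and so $\ell(A)=0$. Let $A$ be any other essential matrix. Call a vertex \emph{branching} if at least two edges enter it. Let $H$ be the set of vertices that can be reached from a branching vertex by a path of length $\ge0$. Let $A_H$ be the principal submatrix of $A$ on $H$, which may have zero columns.

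The elements $[a,k]$ with $a$ supported in $H$ form an order ideal $J$ of $\Delta_A$, which is the dimension group of $A_H$. It has the order unit $[\one_H,0]$, because the support of $\one_HA^m$ is independent of $m\ge N$. Since $\delta u-u=[\one A-\one,0]$, the ideal $J$ is the smallest order ideal which contains $\delta u-u$ and is invariant under $\delta^{\pm1}$. By \eqref{eq:U} we have $\UU_A\subset u+J$. In particular $\phi_*(\delta u-u)\in J$ for every $\phi\in\Aut(\X_A)$, and therefore $\phi_*(J)=J$.

Call a strongly connected component of $A_H$ \emph{distinguished} if its spectral radius is positive and exceeds that of every other component of $A_H$ from which it can be reached. Let $H_1,\dots,H_d$ be the distinguished components, and let $\lambda_1,\dots,\lambda_d\ge1$ be their spectral radii. The Frobenius--Victory theorem \cite[Section 3]{Sch} states the following. There is a nonnegative right eigenvector $\xi^i$ of $A_H$ for $\lambda_i$ whose support is the set of vertices from which $H_i$ can be reached. Every nonnegative eigenvector with positive eigenvalue is a nonnegative combination of those $\xi^i$ which have that eigenvalue.

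Each $H_i$ contains a branching vertex, since otherwise it would be a cycle without entrance and would not lie in $H$. So the positive homomorphisms $\tau_i[a,k]=\lambda_i^{-k}a\xi^i$ on $J$ can be normalized by $\tau_i(\delta u-u)=1$. Put
\[
f_i(x)=\frac{\lambda_i^x-1}{\lambda_i-1}\quad\text{if }\lambda_i>1,\qquad f_i(x)=x\quad\text{if }\lambda_i=1.
\]
Then $\tau_i(\delta^nu-u)=f_i(n)$ for $n\in\Z$. By \eqref{eq:U}, we can define an order preserving map $h=(h_1,\dots,h_d):\UU_A\to\R^d$ by
\[
f_i(h_i(v))=\tau_i(v-u).
\]
The $\tau_i$ span the extreme rays of the cones of positive eigenfunctionals of $\delta$ on $J$. Hence $\Aut(\X_A)$ permutes these rays. Let $\Aut_1$ be the subgroup of finite index which fixes each of them.

\begin{lemma}\label{lem:height}
For $\psi\in\Aut_1$ and $v\in\UU_A$, we have $h(\psi_*v)=h(\psi_*u)+h(v)$.
\end{lemma}
\begin{proof}
Let $\tau_i\psi_*=c\,\tau_i$ and $x=h_i(\psi_*u)$. Evaluating at $\delta u-u$ gives
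\[
c=1+\tau_i\bigl((\delta-1)(\psi_*u-u)\bigr)=1+(\lambda_i-1)f_i(x)=\lambda_i^x.
\]
Hence $\tau_i(\psi_*v-u)=f_i(x)+\lambda_i^xf_i(h_i(v))=f_i(x+h_i(v))$.
\end{proof}

Thus $L_A=\{h(\psi_*u)\mid\psi\in\Aut_1\}$ is a subgroup of $\R^d$. It contains the vector $(1,\dots,1)$, which comes from the shift.

\begin{theorem}\label{thm:red}
Let $A$ be an essential non-permutation matrix. Then $\ell(A)<\infty$ if and only if $L_A$ spans $\R^d$. In particular $\ell(A)<\infty$ when $d=1$.
\end{theorem}
\begin{proof}
Suppose that $L_A$ spans $\R^d$. By Lemma \ref{lem:height}, there is an integer $K$ such that every $\Aut_1$-orbit in $\UU_A$ contains an element $v$ with $|h_i(v)|<K$ for all $i$. For such a $v$, every $\tau_i$ is strictly positive on $\delta^Ku-v$ and on $v-\delta^{-K}u$.

We use two facts about a dimension group with an order unit \cite[Chapters 4, 10]{Go}. Its state space is a Choquet simplex, and an element on which all states are strictly positive is positive. Since $J$ has finite rank, the cone of positive homomorphisms $J\to\R$ therefore has finitely many extreme rays. Choose $q\ge1$ such that $\delta^q$ fixes all of them.

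Let $\eta$ span an extreme ray, and write $\eta\delta^q=\theta^q\eta$ with $\theta>0$. Then $\sum_{j=0}^{q-1}\theta^{-j}\eta\delta^j$ is a nonzero positive eigenfunctional of $\delta$, and so is a nonnegative combination of the $\tau_i$. Hence there are $j,j'\in\{0,\dots,q-1\}$ with
\[
\eta\delta^j(\delta^Ku-v)>0,\qquad\eta\delta^{j'-q}(v-\delta^{-K}u)>0.
\]
As $u\le\delta u$ and $v\le\delta v$, it follows that $\eta$ is strictly positive on $\delta^{K+q}u-v$ and on $v-\delta^{-K-q}u$. This holds for every $\eta$, so both elements are positive. By \eqref{eq:ell}, $\ell(A)\le2(K+q)$.

Conversely, suppose $\ell(A)=n<\infty$. For $v\in\UU_A$ there is $\phi\in\Aut(\X_A)$ with $u\le\phi_*v\le\delta^nu$. Write $\phi=\phi_0^{-1}\psi$, where $\psi\in\Aut_1$ and $\phi_0$ belongs to a fixed finite set. Then $(\phi_0)_*u\le\psi_*v\le\delta^n(\phi_0)_*u$, so $h(\psi_*v)$ is bounded independently of $v$. By Lemma \ref{lem:height}, the set $h(\UU_A)$ lies within a bounded distance of $L_A$.

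Fix $i$. Choose a branching vertex $b\in H_i$, and put $z=[\eps_b,0]$, so that $0\le z\le\delta u-u$. The elements $v_m=u+\sum_{k=0}^{m-1}\delta^kz$ satisfy
\[
u\le v_m\le\delta^mu,\qquad\delta v_m-v_m=(\delta u-u-z)+\delta^mz\ge0.
\]
So they belong to $\UU_A$. Since $\tau_j(v_m-u)=\xi^j_b\,f_j(m)$, the limit $y^i=\lim_mh(v_m)/m$ exists. It lies in the real span of $L_A$. Its $j$th coordinate is nonzero exactly when $H_j$ can be reached from $H_i$. After reordering, the vectors $y^1,\dots,y^d$ thus form a triangular matrix with nonzero diagonal. Hence $L_A$ spans $\R^d$.
\end{proof}

\begin{example}
Let
\[
A=\begin{bmatrix}2&0&1\\0&2&1\\0&0&2\end{bmatrix}.
\]
Here $\Delta_A=J=\Z[1/2]^3$, $d=2$ and $\lambda_1=\lambda_2=2$. The functionals $\tau_1,\tau_2$ are the first two coordinates, and $(\delta-2)(a_1,a_2,a_3)=(a_1+a_2)\eps_3$. Suppose that $\psi\in\Aut_1$ multiplies $\tau_i$ by $c_i$. Then $\psi_*(\eps_3)=(\delta-2)\psi_*(\eps_i)=c_i\eps_3$ for $i=1,2$, so $c_1=c_2$. Hence $L_A\subset\R(1,1)$ and $\ell(A)=\infty$, although the graph is connected and all its components are aperiodic. So irreducibility cannot be dropped from Theorem \ref{thm:B}.
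\end{example}

\section{Full units and cocycle conjugacy}

We identify $K_0(\OO_A)$ with $\Z^N/\Z^N(I-A)$, sending $[E_i]$ to the class of $\eps_i$. By \cite[Section 5]{Ma17}, written with row vectors, $K_0^{\mathrm{SSE}}(\OO_A)$ is then the set of classes of the vectors $\one D_n\cdots D_1$, taken over all strong shift equivalences
\[
A=C_1D_1,\quad D_1C_1=C_2D_2,\quad\dots,\quad D_{n-1}C_{n-1}=C_nD_n.
\]

\begin{theorem}\label{thm:full}
Let $A$ be an irreducible non-permutation matrix. Then $K_0^{\mathrm{SSE}}(\OO_A)=K_0(\OO_A)$. Moreover, every class arises from a strong shift equivalence ending at a matrix $B$ such that $\TT_A$ and $\TT_B$ are strong Morita equivalent in $1$-step.
\end{theorem}
\begin{proof}
We use the notation of Section \ref{sec:irr}. Let $\kappa:\Delta_A\to K_0(\OO_A)$ send $[a,k]$ to the class of $a$. This map is onto and satisfies $\kappa\delta=\kappa$, so its restriction to each $\Delta_i$ is onto. Since $\lambda>1$, the positive element $\delta u-u$ has a nonzero component $z$ in some $\Delta_i$.

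The group $\tau((\delta^p-1)\Delta_i)=(\Lambda-1)\tau(\Delta_i)$ is nonzero and invariant under division by $\Lambda$, so it is dense in $\R$. Also $\kappa$ vanishes on $(\delta^p-1)\Delta_i$. Given $y\in K_0(\OO_A)$, we can therefore find $g\in\Delta_i$ with
\[
\kappa(u+g)=y,\qquad0<\tau(g)<\tau(z).
\]
By \eqref{eq:order}, $u\le u+g\le\delta u$. Write $u+g=[a,k]$ with $\one A^k\le a\le\one A^{k+1}$, and take $A^{[k]}=CD$ as in Lemma \ref{lem:split}.

For $1\le j\le k$ we have $A^{[j-1]}=C_jD_j$ and $A^{[j]}=D_jC_j$. Here $C_j$ and $D_j$ are the incidence matrices recording the initial and the terminal vertices of the edges of $A^{[j-1]}$. Then $\eps_\mu D_k\cdots D_1=\eps_{t(\mu)}$, so \eqref{eq:split} reads $\one DD_k\cdots D_1=a$. The class of $a$ is $y$, and hence $y\in K_0^{\mathrm{SSE}}(\OO_A)$. Since $\TT_{A^{[k]}}\cong\TT_A$, the matrix $B=DC$ has the asserted property by Lemma \ref{lem:one}.
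\end{proof}

Let $\K$ be the algebra of compact operators on $\ell^2(\mathbb{N})$, and let $\mathcal{C}$ be its diagonal. The following statement is proved in \cite[Corollary 1.5 and Section 5]{Ma17} for matrices with full units. By Theorem \ref{thm:full}, that hypothesis always holds. The version in which the cocycle is required to be trivial is due to Carlsen and Rout \cite{CR}.

\begin{corollary}
Let $A,B$ be irreducible non-permutation matrices. Then $\X_A$ and $\X_B$ are topologically conjugate if and only if there are an isomorphism $\Phi:\OO_A\otimes\K\to\OO_B\otimes\K$ and a unitary one-cocycle $(U_t)$ for $\rho^B\otimes\id$ in the multiplier algebra of $\OO_B\otimes\K$ such that
\[
\Phi(\DD_A\otimes\mathcal{C})=\DD_B\otimes\mathcal{C},\qquad
\Phi\circ(\rho^A_t\otimes\id)=\Ad(U_t)\circ(\rho^B_t\otimes\id)\circ\Phi.
\]
\end{corollary}

\end{document}
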